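\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}

\begin{document}

\title[Fundamental Groups and Nonnegative Forman Curvature]{On the Fundamental Groups of Complexes with Nonnegative Forman Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine which groups are fundamental groups of finite quasiconvex cell complexes, or of closed manifolds, with nonnegative Forman curvature. They are exactly the groups that act properly and cocompactly on some $\R^b$ by affine maps whose linear parts are signed permutations. Necessity holds for all weights and comes from a Cheeger--Gromoll type theorem: harmonic coordinates identify the universal cover with $(\R^b,|\cdot|_1)$ up to a bounded error. As a consequence, in every dimension $n\geq3$ there is a closed flat manifold none of whose quasiconvex cell decompositions has nonnegative Forman curvature, whatever the weights.
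\end{abstract}
\maketitle

\section{Introduction}

The fundamental groups of closed Riemannian manifolds with nonnegative Ricci curvature are completely understood. Cheeger and Gromoll \cite{CG} proved that the universal cover is the product of a Euclidean space and a compact manifold, so the group is virtually abelian. Conversely, every finitely generated virtually abelian group occurs, see Wilking \cite{W}.

Forman \cite{F} used a combinatorial Weitzenb\"ock formula to define the Ricci curvature of a weighted cell complex, and he began the comparison of this curvature with the Riemannian one. He proved analogues of the theorems of Bochner and Myers. These control the first Betti number when the curvature is nonnegative, and the fundamental group when it is positive. Two problems remain. Which fundamental groups occur under nonnegative Forman curvature? And does every closed manifold with nonnegative Ricci curvature have a cell decomposition with nonnegative Forman curvature? We solve both in Forman's class of quasiconvex complexes, which contains all simplicial, cubical and polytopal complexes.

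The closest earlier results concern Ollivier curvature. By a theorem of Jost and M\"unch \cite{JM}, it is an upper bound for Forman curvature. For graphs with nonnegative Ollivier curvature one has the Liouville property \cite{JMR}, a bound on the number of ends \cite{HuM} and a sharp bound on the first Betti number \cite{HeM}. Recently, Brena, Hutchcroft and M\"unch \cite{BHM} proved that transitive graphs with nonnegative Ollivier curvature grow polynomially, and Brena and Bru\`e \cite{BB} proved that a group of polynomial growth with such a Cayley graph is virtually abelian. This agrees with the Riemannian picture, and one might expect the same class of groups for Forman curvature. It turns out that the class is strictly smaller.

Call a group \emph{hyperoctahedral} if it acts properly and cocompactly on some $\R^b$, $b\ge0$, by maps $x\mapsto Ax+v$ with $A$ a signed permutation matrix. The action may have a finite kernel. For crystallographic groups this condition appears in the work of Hagen \cite{H} on cubulations. Our main results are the following.
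\begin{itemize}
\item[(1)] The universal cover of a finite complex with nonnegative Forman curvature has an equivariant harmonic map to $(\R^b,|\cdot|_1)$ which is an isometry up to an additive constant, Theorem~\ref{structure}.
\item[(2)] The fundamental groups of such complexes are exactly the hyperoctahedral groups. Each of them is realized by a closed manifold with all weights equal to one, Theorem~\ref{classification}.
\item[(3)] A closed flat manifold has a decomposition with nonnegative Forman curvature if and only if its holonomy is conjugate to a group of signed permutations, Theorem~\ref{flat}. This fails for some flat manifold in every dimension $n\geq3$.
\end{itemize}

The proofs rest on writing the Hodge Laplacian as a signed Schr\"odinger operator whose potential is the curvature, as in \cite{JM} and, for infinite simplicial complexes, in \cite{BK}. We recall this in Section~\ref{setting}. In Section~\ref{harmonic} we show that the bounded harmonic $1$-forms on the universal cover have a finite basis with disjoint supports, indexed by the balanced components of the signed graph on which the potential vanishes. Deck transformations can only permute this basis and change its signs. This is the origin of the new restriction. Section~\ref{structuresection} shows that the primitives of these forms detect distances. The argument uses no growth estimate and no form of Gromov's theorem on groups of polynomial growth.

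In Section~\ref{groups} we construct the manifolds in (2) from spaces of graph colorings. Section~\ref{examples} treats flat manifolds, lists the thirteen closed $3$-manifolds with infinite fundamental group that have a nonnegatively curved decomposition, and shows that the fundamental group of a nonnegatively curved simplicial complex is finite or infinite cyclic.

We write $|\cdot|_1$ and $|\cdot|_\infty$ for the usual norms on $\R^b$. All cells are closed, and all complexes are connected and have at least one edge.

\section{Setting}\label{setting}

\subsection{Basic Definitions}
Let $X$ be a locally finite regular CW complex and let $X_p$ be its set of $p$-cells. We write $\tau\prec\sigma$ if $\tau$ is a face of $\sigma$ of codimension one. After orienting the cells we have incidence numbers $\theta(\tau,\sigma)=\pm1$ for $\tau\prec\sigma$.

\begin{definition}[Quasiconvexity, \cite{F}]
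We call $X$ \emph{quasiconvex} if $\tau\prec\sigma$, $\tau\prec\sigma'$ and $\sigma\neq\sigma'$ imply $\sigma\cap\sigma'=\tau$.
\end{definition}

From now on, \emph{complex} and \emph{cell decomposition} mean quasiconvex regular CW complex. Thus the $1$-skeleton is a simple graph, every $2$-cell is bounded by a cycle, and two distinct edges lie in at most one common $2$-cell.

A weight is a positive function $m$ on the cells. For real functions $\omega$ on the cells let
$$\delta\omega(\sigma)=\sum_{\tau\prec\sigma}\theta(\tau,\sigma)\omega(\tau),\qquad
\partial\omega(\tau)=\frac1{m(\tau)}\sum_{\sigma\succ\tau}m(\sigma)\theta(\tau,\sigma)\omega(\sigma).$$
Functions on $X_1$ are called \emph{forms}. The Laplacian on functions on $X_0$ is
$$\Delta_0f(x)=\partial\delta f(x)=\frac1{m(x)}\sum_{y\sim x}m(xy)\big(f(x)-f(y)\big),$$
and the Hodge Laplacian on forms is $\Delta=\delta\partial+\partial\delta$. Since $\delta\delta=0$, we have $\delta\Delta_0=\Delta\delta$. A form $\omega$ is \emph{harmonic} if $\Delta\omega=0$. We can write $m(e)\Delta\omega(e)=\sum_{e'}a(e,e')\omega(e')$ with the symmetric kernel
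\begin{equation}\label{kernel}
a(e,e')=\sum_{x\prec e,e'}\theta(x,e)\theta(x,e')\frac{m(e)m(e')}{m(x)}+\sum_{\sigma\succ e,e'}\theta(e,\sigma)\theta(e',\sigma)m(\sigma).
\end{equation}

\begin{definition}[Forman Curvature]
Given $m$ and edge lengths $\ell:X_1\to(0,\infty)$, the \emph{Forman curvature} of an edge $e$ is
$$F(e)=\frac1{m(e)}\Big(a(e,e)-\sum_{e'\neq e}|a(e,e')|\frac{\ell(e')}{\ell(e)}\Big).$$
We call $X$ \emph{nonnegatively curved} if $F\geq0$ for some choice of $m$ and $\ell$.
\end{definition}

This is the general definition of \cite{JM}. Forman's curvature with cell weights $w$ corresponds, up to a positive factor, to $m=1/w$ and $\ell=\sqrt w$. The \emph{standard weights} are $m=\ell=1$. In this case the two sums in \eqref{kernel} cancel for distinct edges which share both a vertex and a $2$-cell, and
\begin{equation}\label{standard}
F(e)=2+\#\{\sigma\succ e\}-\#\{\text{edges parallel to }e\}.
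\end{equation}
Here $e'\ne e$ is \emph{parallel} to $e$ if it shares with $e$ a vertex or a $2$-cell, but not both.

\begin{lemma}[Coverings]\label{cover}
A covering of a complex is a complex. With the lifted weights and lengths, its curvature is the lift of $F$.
\end{lemma}
\begin{proof}
Cells lift homeomorphically, and distinct lifts of a cell are disjoint. This gives regularity and quasiconvexity. Distinct edges $e,e'$ have at most one common vertex and at most one common $2$-cell, and if both exist the vertex lies in the $2$-cell. So if either exists, a given lift of $e$ shares a vertex or a $2$-cell with exactly one lift of $e'$, and \eqref{kernel} has the same value for the lifted pair. The diagonal values clearly agree.
\end{proof}

\subsection{The Signed Graph and the Maximum Principle}
For $\omega=\ell u$ and $o(e,e')=-\operatorname{sgn}a(e,e')$, the definition of $F$ reads
\begin{equation}\label{schroedinger}
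m(e)\Delta\omega(e)=\sum_{e'\neq e}|a(e,e')|\ell(e')\big(u(e)-o(e,e')u(e')\big)+m(e)\ell(e)F(e)u(e).
\end{equation}
This is a Schr\"odinger operator on a signed graph with vertex set $X_1$, cf.\ \cite{JM,BK}. We call distinct edges $e,e'$ \emph{coupled} if $a(e,e')\neq0$, and we call the connected components of this relation \emph{classes}. Note that $\Delta$ acts on each class separately.

\begin{definition}[Flat Class]
A class $Z$ is \emph{flat} if there is a harmonic form $\alpha_Z$ with $|\alpha_Z|=\ell$ on $Z$ and $\alpha_Z=0$ elsewhere. An edge is \emph{flat} if its class is.
\end{definition}

The next lemma is the pointwise version of Forman's Bochner argument.

\begin{lemma}[Maximum principle]\label{maximum}
Let $F\geq0$, let $\omega$ be harmonic and let $Z$ be a class. Suppose that $M=\sup_Z|\omega|/\ell$ is positive and attained. Then $Z$ is flat, $\alpha_Z$ is unique up to sign, $\omega=\pm M\alpha_Z$ on $Z$, and
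\begin{equation}\label{sign}
a(e,e')\alpha_Z(e)\alpha_Z(e')<0\qquad\text{for all coupled }e,e'\in Z.
\end{equation}
\end{lemma}
\begin{proof}
Let $|u(e)|=M$. After multiplication by $u(e)$, every term on the right of \eqref{schroedinger} is nonnegative, so every term vanishes. Thus $u(e')=o(e,e')u(e)$ for all $e'$ coupled to $e$. This propagates through $Z$ and gives all the statements.
\end{proof}

\section{Harmonic Forms on the Universal Cover}\label{harmonic}

In this section and the next, $X$ is a finite complex with $F\geq0$, and we work on its universal cover $\tX$. We lift orientations, weights and lengths. Then $G=\pi_1(X)$ acts freely on the cells with finitely many orbits and commutes with $\delta$ and $\partial$. Let $\lmin$ and $\lmax$ be the extreme values of $\ell$. The combinatorial distance on $\tX_0$ is denoted by $d$, and the words \emph{geodesic} and \emph{Lipschitz} refer to $d$.

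\subsection{Harmonic Coordinates}

\begin{proposition}\label{coordinates}
There are finitely many flat classes $Z_1,\dots,Z_b$, where $b\geq0$. The forms $\alpha_i=\alpha_{Z_i}$ satisfy $\alpha_i=\delta h_i$ for functions $h_i$ with $\Delta_0h_i=0$. For each $i$, every vertex has a neighbor where $h_i$ is larger and a neighbor where $h_i$ is smaller.
\end{proposition}
\begin{proof}
We first show that $\delta\alpha_Z=0$ and $\partial\alpha_Z=0$. As $\alpha_Z$ is not square summable, we use mass transport in place of Green's formula. For a vertex $x\prec e$ and a $2$-cell $\sigma\succ e$ put
$$t(x,e)=\sum_Zm(e)\theta(x,e)\alpha_Z(e)\partial\alpha_Z(x),\qquad
t(\sigma,e)=\sum_Zm(\sigma)\theta(e,\sigma)\alpha_Z(e)\delta\alpha_Z(\sigma),$$
where $Z$ runs over the flat classes. At most one term of each sum is nonzero. The group $G$ permutes the forms $\alpha_Z$ up to sign, so $t$ is invariant and descends to the finitely many incident pairs of $X$. For fixed $e$,
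$$\sum_{x\prec e}t(x,e)+\sum_{\sigma\succ e}t(\sigma,e)=\sum_Zm(e)\alpha_Z(e)\Delta\alpha_Z(e)=0.$$
Hence the total sum of $t$ over $X$ is zero. On the other hand,
$$\sum_{e\succ x}t(x,e)=m(x)\sum_Z\partial\alpha_Z(x)^2,\qquad\sum_{e\prec\sigma}t(\sigma,e)=m(\sigma)\sum_Z\delta\alpha_Z(\sigma)^2.$$
So all these squares vanish. Since $\tX$ is simply connected, $\alpha_Z=\delta h_Z$ for a function $h_Z$, and $\Delta_0h_Z=\partial\alpha_Z=0$.

The form $\delta(h_Z^2)$ is supported in $Z$, hence so is $\Delta\delta(h_Z^2)=\delta\Delta_0(h_Z^2)$. Therefore the function
$$\Delta_0(h_Z^2)(x)=-\frac1{m(x)}\sum_{e\succ x}m(e)\alpha_Z(e)^2$$
takes the same value at both ends of any edge outside $Z$. It is nonzero exactly at the vertices which lie on an edge of $Z$. This set of vertices is thus closed under adjacency, so it is all of $\tX_0$. As the classes are disjoint and $\tX$ is locally finite, only finitely many are flat. The last statement now follows from $\Delta_0h_Z=0$.
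\end{proof}

Let $h=(h_1,\dots,h_b):\tX_0\to\R^b$. Along an edge $e\in Z_i$ only the coordinate $h_i$ changes, and it changes by $\pm\ell(e)$. Along the other edges $h$ is constant. By the proposition, every point of $\R^b$ is within $|\cdot|_\infty$-distance $\lmax$ of the image of $h$. Since $G$ permutes the $\alpha_i$ up to sign, there is a unique affine action of $G$ on $\R^b$ such that
\begin{equation}\label{action}
h(gx)=g\cdot h(x),
\end{equation}
and its linear parts are signed permutations. We write $G_0$ for the subgroup of finite index which fixes every $\alpha_i$.

\subsection{A Liouville Theorem}

\begin{theorem}[Bounded harmonic forms]\label{liouville}
Every bounded harmonic form on $\tX$ is a linear combination of $\alpha_1,\dots,\alpha_b$.
\end{theorem}

We begin with what the maximum principle gives directly.

\begin{lemma}\label{translate}
Let $\beta$ be a bounded harmonic form.
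\begin{itemize}
\item[(a)] $\beta$ vanishes on all edges which are not flat.
\item[(b)] If $\partial\beta$ is constant, then $\partial\beta=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $M$ be the supremum of $|\beta|/\ell$ over the non-flat edges. These edges form finitely many $G$-orbits. So a suitable pointwise limit of translates of $\beta$ is a harmonic form for which the same supremum equals $M$ and is attained. If $M>0$, this contradicts Lemma~\ref{maximum}.

(b) In the same way, pass to a limit of $G_0$-translates for which the supremum over $Z_1$ is attained. On $Z_1$ this limit is a multiple of $\alpha_1$. Repeat this for $Z_2,\dots,Z_b$. No step changes the constant $\partial\beta$ or the multiples already obtained. By (a) we end with a linear combination of the $\alpha_i$, and $\partial\alpha_i=0$.
\end{proof}

Fix $\kappa$ with $\kappa\geq2a(e,e)/m(e)$ and $\kappa\geq\sum_{e'\succ x}m(e')/m(x)$ for all $e$ and $x$. Put
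$$P=1-\Delta_0/\kappa,\qquad S=1-\Delta/\kappa,\qquad\|\omega\|=\sup|\omega|/\ell.$$
Then $P$ is the transition operator of a random walk $(\xi_k)$ on $\tX_0$ with steps of length at most one, and $\delta P=S\delta$. As in \cite{JM}, the curvature bound gives a contraction: for $S'=1-2\Delta/\kappa$ we have $|S'\omega(e)|\leq(1-2F(e)/\kappa)\ell(e)\|\omega\|$. Expanding the powers of $S=(1+S')/2$, we get
\begin{equation}\label{contraction}
\|S^k\|\leq1,\qquad\|\Delta S^k\|\leq\kappa\,2^{-k}\binom{k}{\lfloor k/2\rfloor}\longrightarrow0.
\end{equation}
A \emph{limit form} is a pointwise limit of forms $\delta P^{k_j}f_j=S^{k_j}\delta f_j$, where $k_j\to\infty$ and the $f_j$ are $1$-Lipschitz. By \eqref{contraction}, every such sequence has a convergent subsequence, and every limit form $\beta$ satisfies
\begin{equation}\label{limit}
\|\beta\|\leq1/\lmin,\qquad\delta\beta=0,\qquad\Delta\beta=0.
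\end{equation}

\begin{lemma}[The walk on vertices]\label{tail}
For $x,y\in\tX_0$ and $\varepsilon>0$, the probability $\mathbb P_y(d(x,\xi_k)>\varepsilon k)$ decays exponentially in $k$.
\end{lemma}
\begin{proof}
For a limit form $\beta$ we have $\delta\partial\beta=0$ by \eqref{limit}, so $\partial\beta=0$ by Lemma~\ref{translate}~(b). It follows that $\Delta_0P^kf(z)=\partial\delta P^kf(z)$ tends to zero uniformly in the vertex $z$ and the $1$-Lipschitz function $f$. Indeed, otherwise we could translate a subsequence of counterexamples to one vertex and obtain a limit form with $\partial\beta\ne0$ there.

Summing over $k$ gives $P^kf-f=o(k)$. For $f=d(x,\cdot)$ this says $\mathbb E_yd(x,\xi_k)=o(k)$. The martingale $P^{k-j}f(\xi_j)$, $0\leq j\leq k$, has increments at most $2\lmax/\lmin$ by \eqref{contraction}. The claim follows from Azuma's inequality.
\end{proof}

Fix $i$. For a function $u$ on $Z_i$ define $qu$ by $S(u\alpha_i)=(qu)\alpha_i$. The matrix of $q$ is nonnegative by \eqref{sign} and the choice of $\kappa$, and $q1=1$. So $q$ is the transition operator of an irreducible $G_0$-invariant Markov chain $(\eta_k)$ on $Z_i$ with steps of bounded length.

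\begin{lemma}[The walk on a flat class]\label{edgewalk}
For $e=xy\in Z_i$ and $\varepsilon>0$,
$$\liminf_{k\to\infty}\mathbb P_e\big(d(x,\eta_k)\leq2\varepsilon k\big)>0,$$
where the distance to an edge is the distance to its nearer end.
\end{lemma}
\begin{proof}
Normalize $h_i(x)=0$, so that $|h_i|\leq\lmax d(x,\cdot)$. For $R=\varepsilon k\geq1$ let
$$g_k=h_i\cdot\min\big\{1,(2-d(x,\cdot)/R)_+\big\}.$$
Then $|\delta g_k|\leq4\lmax$, and $\delta g_k$ vanishes on edges at distance more than $2R$ from $x$. Consequently,
$$|S^k\delta g_k(e)|=\ell(e)\Big|\mathbb E_e\frac{\delta g_k(\eta_k)}{\alpha_i(\eta_k)}\Big|\leq\ell(e)\frac{4\lmax}{\lmin}\,\mathbb P_e\big(d(x,\eta_k)\leq2R\big).$$
For $z\in\{x,y\}$ we have $|P^k(h_i-g_k)(z)|\leq\lmax(k+1)\mathbb P_z(d(x,\xi_k)>R)$, which tends to zero by Lemma~\ref{tail}. As $P^kh_i=h_i$, we obtain $S^k\delta g_k(e)=\delta P^kg_k(e)\to\alpha_i(e)\neq0$.
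\end{proof}

We use the following classical fact. Let $\mu$ be a probability measure with finite first moment on a finitely generated group, whose support generates the group. If the $\mu$-random walk has speed zero, then all bounded $\mu$-harmonic functions are constant. This is Guivarc'h's inequality between entropy, speed and growth \cite{G}, combined with the entropy criterion of Derriennic \cite{D} and Kaimanovich and Vershik \cite{KV}.

\begin{proof}[Proof of Theorem~\ref{liouville}]
By Lemma~\ref{translate}~(a) it suffices to show that a bounded function $u$ on $Z_i$ with $qu=u$ is constant. Fix $e=xy\in Z_i$. The chain $(\eta_k)$ projects to an irreducible chain on the finite set $G_0\backslash Z_i$. When it starts at $e$, its return times $T_j$ to the orbit $G_0e$ therefore have independent identically distributed increments of finite mean. Write $\eta_{T_j}=w_je$ with $w_j\in G_0$. Then $(w_j)$ is a random walk on $G_0$, and its step law $\mu$ has generating support. By the \v{S}varc--Milnor lemma, $d(x,gx)$ is comparable to the word length of $g\in G_0$, so $\mu$ has finite first moment.

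By the subadditive ergodic theorem, $d(x,w_jx)/j$ converges almost surely to a constant $s$. Since $T_j/j\to\mathbb ET_1$ and the steps of $(\eta_k)$ are bounded, $d(x,\eta_k)/k\to s/\mathbb ET_1$ almost surely. Lemma~\ref{edgewalk} forces $s=0$. By optional stopping, $g\mapsto u(ge)$ is $\mu$-harmonic, so it is constant. The chain reaches $G_0e$ almost surely from every edge of $Z_i$, and optional stopping shows that $u$ is constant.
\end{proof}

\section{The Structure Theorem}\label{structuresection}

Let $d_\ell$ be the path metric on $\tX_0$ in which an edge $e$ has length $\ell(e)$.

\begin{theorem}[Cheeger--Gromoll type theorem]\label{structure}
Let $X$ be a finite complex with $F\geq0$. There is a constant $C$ such that, for all $x,y\in\tX_0$,
$$|h(x)-h(y)|_1\leq d_\ell(x,y)\leq|h(x)-h(y)|_1+C.$$
The action \eqref{action} of $\pi_1(X)$ on $\R^b$ is proper and cocompact. In particular, $\pi_1(X)$ is hyperoctahedral.
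\end{theorem}

The proof has two ingredients. The Liouville theorem shows that $h$ cannot stay bounded along a long geodesic. The sign condition \eqref{sign} shows that the steps of a geodesic can be reordered freely.

\begin{lemma}\label{short}
For every $D\geq0$ there is $L(D)$ such that every geodesic $x_0,\dots,x_r$ with $|h(x_j)-h(x_0)|_\infty\leq D$ for all $j$ has length $r\leq L(D)$.
\end{lemma}
\begin{proof}
Put $C_0=2bD/\lmin+1$ and fix an integer $K\geq2C_0$. We claim that there is $k$ such that
$$|P^kf(x)-P^kf(y)|\leq C_0$$
whenever $f$ is $1$-Lipschitz, $d(x,y)\leq K$ and $|h(x)-h(y)|_\infty\leq2D$. Suppose there is a counterexample for every $k$. The admissible pairs $(x,y)$ form finitely many $G$-orbits, so along a subsequence we may assume that the pair is fixed. We obtain a limit form $\beta$ whose integral from $x$ to $y$ has absolute value at least $C_0$. But $\beta=\sum_ic_i\delta h_i$ with $|c_i|\leq1/\lmin$, by Theorem~\ref{liouville} and \eqref{limit}. So the integral has absolute value at most $C_0-1$. This proves the claim.

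Now take $f=d(x_0,\cdot)$ and note that $|P^kf-f|\leq k$. If $jK\leq r$, applying the claim to $j$ consecutive pieces of length $K$ gives
$$jK=f(x_{jK})-f(x_0)\leq2k+jC_0\leq2k+jK/2.$$
Hence $r\leq4k+K$.
\end{proof}

A step from a vertex $x$ to a neighbor $y$ has \emph{type} $(i,+)$ if $h_i(y)>h_i(x)$, type $(i,-)$ if $h_i(y)<h_i(x)$, and type $0$ if the edge $xy$ is not flat. Each step has exactly one type.

\begin{lemma}[Exchange]\label{exchange}
Let $x,y,z$ be a geodesic whose steps have different types $s,s'$. Then there is a quadrilateral $2$-cell with vertices $x,y,z,y'$, and the steps of $x,y',z$ have types $s',s$.
\end{lemma}
\begin{proof}
At least one of the edges $e=xy$ and $e'=yz$ is flat, say in $Z_i$. Suppose they lie in no common $2$-cell. By \eqref{kernel} they are then coupled, so both lie in $Z_i$, and \eqref{sign} gives
$$\big(h_i(y)-h_i(x)\big)\big(h_i(y)-h_i(z)\big)=\theta(y,e)\alpha_i(e)\,\theta(y,e')\alpha_i(e')<0.$$
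This means $s=s'$. Hence $e$ and $e'$ are sides of a $2$-cell $\sigma$. It has $r\geq4$ sides, because $x$ and $z$ are not adjacent.

For two disjoint sides $c,c'$ of $\sigma$, quasiconvexity gives $a(c,c')=\theta(c,\sigma)\theta(c',\sigma)m(\sigma)$. So $c$ and $c'$ lie in the same class. If this class is $Z_j$, then by \eqref{sign}, when we go around $\sigma$, the function $h_j$ increases along one of them and decreases along the other. A flat side can therefore not lie on an odd cycle of the disjointness relation. Number the sides cyclically so that side $0$ is flat. For $r=5$ the sides $0,2,4,1,3$ form such a cycle, and for $r\geq6$ the sides $0,2,4$ do. Thus $r=4$. The statement about types is the rule just found, applied to the two pairs of opposite sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
The lower bound holds because $|h(x)-h(y)|_1\leq\ell(xy)$ for every edge $xy$.

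For the upper bound take a geodesic $\gamma$ from $x$ to $y$. Let it have $n_0$ steps of type $0$ and $n_i^\pm$ steps of type $(i,\pm)$. By Lemma~\ref{exchange}, any type which occurs in a geodesic can be moved to its first step, without changing the endpoints or the number of steps of each type. Moving all steps of type $0$ to the front shows that $n_0\leq L(0)$.

Next fix $i$ and let $\nu_i=\min\{n_i^+,n_i^-\}$. We reorder $\gamma$ one step at a time, each time changing only the part after the current vertex $z$. If $h_i(z)\geq h_i(x)$ we continue with a step of type $(i,-)$, and otherwise with a step of type $(i,+)$. Both types are available during the first $\nu_i$ steps, and along these steps $|h-h(x)|_\infty\leq\lmax$. So $\nu_i\leq L(\lmax)$ by Lemma~\ref{short}.

The steps of $\gamma$ in $Z_i$ have total $\ell$-length at most $|h_i(x)-h_i(y)|+2\lmax\nu_i$. Therefore
$$d_\ell(x,y)\leq|h(x)-h(y)|_1+\lmax\big(L(0)+2bL(\lmax)\big).$$

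In particular, bounded sets have finite preimages under $h$. As $G$ acts freely on $\tX_0$, its isometric action on $\R^b$ is proper. It is cocompact because $h(\tX_0)$ is a finite union of orbits and is $\lmax$-dense.
\end{proof}

\section{Classification of the Fundamental Groups}\label{groups}

We now show that Theorem~\ref{structure} contains every restriction on the fundamental group, even for manifolds with standard weights.

\begin{theorem}[Classification]\label{classification}
For a group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is the fundamental group of a finite nonnegatively curved complex.
\item[(ii)] $G$ is hyperoctahedral.
\item[(iii)] $G$ is the fundamental group of a closed PL manifold which has a cell decomposition with $F\geq0$ for the standard weights.
\end{itemize}
\end{theorem}

The manifold in (iii) will be a quotient of the cubical lattice times a finite complex. The first lemma provides the action on the lattice, cf.\ \cite{H}.

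\begin{lemma}\label{integral}
The action of a hyperoctahedral group $G$ can be conjugated by an affine map so that the linear parts are unchanged and all translation parts lie in $3\Z^b$. Moreover, $G$ has a normal subgroup $T$ of finite index which acts faithfully by translations.
\end{lemma}
\begin{proof}
Let $\Pi$ be the finite group of linear parts. The translations in the image of $G$ form a lattice $\Lambda$. The rational representations $\Lambda\otimes\Q$ and $\Q^b$ of $\Pi$ have the same character, so they are isomorphic. After conjugating by a linear map which commutes with $\Pi$, we may thus assume $\Lambda\subseteq\Q^b$. The translation parts now define a cocycle of $\Pi$ with values in the rational vector space $\R^b/\Q^b$. It is a coboundary, so a shift of the origin makes all translation parts rational. Their denominators are bounded, and we rescale.

The subgroup which acts by translations has finite index and is an extension of $\Z^b$ by a finite normal subgroup. It is finitely generated with finite commutator subgroup, so its center has finite index. Hence it contains a torsion-free subgroup of finite index. Let $T$ be the normal core of this subgroup in $G$.
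\end{proof}

The finite factor is a graph coloring manifold in the sense of Csorba and Lutz \cite{CL}. For a finite graph $\Gamma$ with vertex set $V$, the complex $\operatorname{Hom}(\Gamma,K_N)$ has one cell for each family $(A_v)_{v\in V}$ of nonempty subsets of $\{1,\dots,N\}$ such that $A_v\cap A_w=\varnothing$ for adjacent $v,w$. This cell is the product of the simplices with vertex sets $A_v$. The complex is polytopal, and its vertices are the proper colorings of $\Gamma$. \v{C}uki\'c and Kozlov \cite{CK} proved that it is $(N-D-2)$-connected if $\Gamma$ has maximal degree $D$.

\begin{lemma}\label{coloring}
For every finite group $Q$ there is a simply connected closed PL manifold $K$, with a polytopal decomposition and a cellular action of $Q$, such that $F>0$ for the standard weights and $\sigma\cap g\sigma=\varnothing$ for all cells $\sigma$ and all $g\neq1$.
\end{lemma}
\begin{proof}
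Let $V$ be the set of nonempty proper subsets of $Q\times\{1,2\}$, and join two of them in $\Gamma$ if neither contains the other. The independent sets of $\Gamma$ are the chains in $V$. They form the barycentric subdivision $\Sigma$ of the boundary of a simplex. Let $D$ be the maximal degree of $\Gamma$, let $N=3D+3$ and $K=\operatorname{Hom}(\Gamma,K_N)$. Then $K$ is simply connected by \cite{CK}.

We recall from \cite{CL} why $K$ is a manifold. A cell containing a coloring $\varphi$ is a choice, for each color $c$, of a face of $\Sigma$ which contains $\varphi^{-1}(c)$. So the link of $\varphi$ is the join of the links of the faces $\varphi^{-1}(c)$ in the PL sphere $\Sigma$. This join is a PL sphere.

The group $Q$ acts on $\Gamma$ by left multiplication, and hence on $K$. If $v$ is a singleton and $g\neq1$, then $v$ and $g^{-1}v$ are adjacent. For $\sigma=(A_w)_w$, the cells $\sigma$ and $g\sigma$ have the disjoint color sets $A_v$ and $A_{g^{-1}v}$ at $v$, so they are disjoint.

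Finally, let $e$ be an edge which changes the color of $v$ from $c$ to $c'$. It lies in a triangle for each further color not used by the neighbors of $v$, so in at least $N-2-D$ triangles. All other $2$-cells containing $e$ are squares. In \eqref{standard} each square is cancelled by its side opposite to $e$. Consider the end of $e$ where $v$ has color $c$. Another edge at this end lies in a $2$-cell with $e$, unless it gives the color $c'$ to a neighbor of $v$. There are at most $D$ such edges, and likewise at the other end. Hence
\begin{equation*}
F(e)\geq2+(N-2-D)-2D=3.\qedhere
\end{equation*}
\end{proof}

Two elementary observations will be used here and in the next section.

\begin{lemma}[Products and quotients]\label{operations}
Consider standard weights.
\begin{itemize}
\item[(a)] In a product of polytopal complexes, every edge has the same curvature as the corresponding edge of its factor.
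\item[(b)] Let $G$ act cellularly on a complex $Y$. Assume that $\sigma\cap g\sigma'=\varnothing$ for all $g\neq1$ whenever $\sigma=\sigma'$ or $\tau\prec\sigma,\sigma'$ for some $\tau$. Then $Y\to G\backslash Y$ is a covering of complexes, and it preserves the curvature.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The additional $2$-cells containing an edge $e$ are squares, and each is cancelled in \eqref{standard} by its side opposite to $e$. Every additional edge meeting $e$ lies in one of these squares.

(b) The case $\sigma=\sigma'$ shows that the map is a covering onto a regular CW complex. If two distinct cells of the quotient share a face of codimension one, lift them to cells $\sigma,\sigma'\succ\tau$. Their intersection is the image of $\bigcup_g\sigma\cap g\sigma'=\tau$. So the quotient is quasiconvex, and Lemma~\ref{cover} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
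The implication (i)$\Rightarrow$(ii) is Theorem~\ref{structure}, and (iii)$\Rightarrow$(i) is trivial.

(ii)$\Rightarrow$(iii): Choose the action and $T$ as in Lemma~\ref{integral}, and let $K$ be the manifold of Lemma~\ref{coloring} for $Q=G/T$. Divide $\R^b$ into the unit cubes with vertices in $\Z^b$. The group $G$ acts diagonally, cellularly and cocompactly on the simply connected PL manifold
$$Y=\R^b\times K\times K\times K.$$
The line has $F=0$, so $Y$ has $F\geq0$ by Lemma~\ref{operations}~(a).

Let $\sigma,\sigma'$ be as in Lemma~\ref{operations}~(b) and let $g\neq1$. The cells $\sigma$ and $\sigma'$ differ in at most two factors, so they agree in one of the copies of $K$. If $g\notin T$, then $\sigma$ and $g\sigma'$ are disjoint in this copy. If $g\in T$, then $g$ translates $\R^b$ by a nonzero vector of $3\Z^b$, while the projection of $\sigma\cup\sigma'$ to $\R^b$ has $|\cdot|_\infty$-diameter at most $2$. Again $\sigma\cap g\sigma'=\varnothing$. Hence $G\backslash Y$ is the required manifold.
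\end{proof}

\begin{remark}
The dimension of this manifold depends on $G$. The theorem classifies groups, and it does not say that every manifold with hyperoctahedral fundamental group has a nonnegatively curved decomposition. We prove such a converse for two classes of manifolds below.
\end{remark}

\section{Examples of Specific Spaces}\label{examples}

\subsection{Flat Manifolds}

\begin{theorem}[Flat manifolds]\label{flat}
A closed flat Riemannian $n$-manifold has a nonnegatively curved cell decomposition if and only if its holonomy group is conjugate in $\operatorname{GL}_n(\R)$ to a group of signed permutations. In this case it has a cubical decomposition with $F=0$ for the standard weights.
\end{theorem}
\begin{proof}
The fundamental group $G$ is torsion-free, so the action of Theorem~\ref{structure} is faithful. By Bieberbach's theorem, isomorphic crystallographic groups have the same dimension and are affinely conjugate. This proves necessity.

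Conversely, by Lemma~\ref{integral} the manifold is diffeomorphic to $G\backslash\R^n$ for a free action which preserves the cubical lattice. The displacements of the nontrivial elements have a positive lower bound. After rescaling by a large integer, each of these elements moves every point by more than $2$ in $|\cdot|_\infty$. Now apply Lemma~\ref{operations}.
\end{proof}

\begin{example}[The sixth-turn space]\label{sixth}
Let $M_6$ be the mapping torus of the rotation by $\pi/3$ of the hexagonal $2$-torus. For $n\geq3$, the holonomy of the flat manifold $M_6\times(S^1)^{n-3}$ contains a matrix with characteristic polynomial $(t^2-t+1)(t-1)^{n-2}$. The characteristic polynomial of a signed permutation is a product of factors $t^r\pm1$. These have simple roots, and none with $r\geq2$ divides $(t^2-t+1)(t-1)$. So this manifold has no nonnegatively curved cell decomposition.
\end{example}

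\begin{remark}
The manifold $M_6$ can be divided into triangular prisms so that its $1$-skeleton is locally a Cayley graph of $\Z^3$, and hence has nonnegative Ollivier curvature. By \cite{JM}, the Ollivier curvature of a single edge is the maximum of its Forman curvature over all choices of weighted $2$-cells, and this maximum need not be attained for all edges at once. The example shows that the gap between the two notions is already visible in the topology.
\end{remark}

\subsection{Three-Manifolds}

\begin{corollary}\label{three}
Exactly thirteen closed $3$-manifolds with infinite fundamental group have a nonnegatively curved cell decomposition. They are the two $S^2$-bundles over $S^1$, the manifolds $\R P^2\times S^1$ and $\R P^3\#\R P^3$, and the nine flat manifolds other than $M_6$. Each has a decomposition with $F=0$ for the standard weights.
\end{corollary}
\begin{proof}
By geometrization \cite{MT}, a closed $3$-manifold with infinite virtually abelian fundamental group is one of the four manifolds modelled on $S^2\times\R$ or one of the ten flat manifolds, see \cite{S}. The holonomy of a flat manifold other than $M_6$ is an elementary abelian $2$-group or is generated by a rotation of order $3$ or $4$. The former is diagonalizable. The rotations are conjugate to $(x,y,z)\mapsto(y,z,x)$ and $(x,y,z)\mapsto(-y,x,z)$. So Theorem~\ref{flat} and Example~\ref{sixth} settle the flat case.

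The boundary $I$ of the icosahedron has $F=2+2-4=0$, so $I\times\R$ has $F=0$ as well. The four remaining manifolds are quotients of $I\times\R$ by groups of maps $(p,t)\mapsto(p,t+3j)$ and $(p,t)\mapsto(-p,\pm t+3j)$ with $j\in\Z$. Antipodal vertices of $I$ have distance $3$, so Lemma~\ref{operations}~(b) applies.
\end{proof}

\subsection{Simplicial Complexes}
Lemma~\ref{exchange} produces quadrilaterals. If there are none, far fewer groups remain.

\begin{theorem}[Simplicial complexes]\label{simplicial}
The fundamental group of a finite nonnegatively curved simplicial complex is finite or infinite cyclic.
\end{theorem}
\begin{proof}
By Lemma~\ref{exchange}, all steps of a geodesic in $\tX$ have the same type. If $b\geq2$, a step of type $(1,+)$ followed by one of type $(2,+)$ changes two coordinates of $h$ and is therefore a geodesic. Hence $b\leq1$. For $b=0$ the group $G$ is finite by Theorem~\ref{structure}, so let $b=1$.

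Suppose $x,y,z$ is a geodesic with steps of type $0$. Choose a neighbor $w$ of $y$ with $h(w)>h(y)$. The paths $x,y,w$ and $z,y,w$ are not geodesics, so $w$ is adjacent to $x$ and $z$. Then $x,w,z$ is a geodesic with steps of different types, which is impossible. Thus $h$ is strictly monotone along every geodesic of length at least two.

For $g\neq1$ we have $d(x,gx)\geq2$, since $X$ has no loops. So $h(gx)\neq h(x)$, and $G$ acts faithfully on $\R$. If $g$ acted as the reflection in a point $c$, we could choose $x$ with $|h(x)-c|$ minimal. An interior vertex of a geodesic from $x$ to $gx$ would then give a smaller value. Hence $G$ is a discrete cocompact group of translations of $\R$.
\end{proof}

In particular, no triangulation of a torus of dimension at least two has nonnegative Forman curvature, for any choice of weights.

\end{document}
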